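\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fz}{\mathfrak z}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{\mathsf T}
\renewcommand{\phi}{\varphi}
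\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\len}{len}

\title{Nechaev's conjecture on matrices determined by their Fitting ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 15A21, 15B33; Secondary: 13C05, 13E10}
\keywords{Similarity of matrices, Fitting ideal, chain ring, canonically determined matrix}

\begin{document}

\begin{abstract}
Let $R$ be a commutative Artinian principal ideal ring, for instance $\Z/N\Z$. Let $A$ be a square matrix over $R$. We prove that the ideals of minors of $x-A$ determine $A$ up to similarity if and only if all of them are principal, as conjectured by Nechaev in 1983. There is no restriction on the size of $A$ or on the residue fields of $R$. We also show that the statement fails over general commutative Artinian local rings, already for a $2\times 2$ matrix over a ring with $2^{10}$ elements.
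\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

Let $R$ be a commutative ring, and let $A$ be an $n\times n$ matrix over $R$. For $1\le s\le n$, let $I_s(x-A)\subseteq R[x]$ be the ideal generated by the $s\times s$ minors of the characteristic matrix of $A$. These \emph{Fitting ideals} depend only on the similarity class of $A$. Following Nechaev \cite{Nec}, we call $A$ \emph{canonically determined} if every $n\times n$ matrix over $R$ with the same Fitting ideals is similar to $A$. Over a field every matrix is canonically determined, by the theory of the rational canonical form. Over an Artinian local ring, Nechaev conjectured that a matrix is canonically determined exactly when its Fitting ideals are all principal, and he proved this in certain cases. We take the statement from \cite[Remark~1]{APOV}, where it is recorded for local principal ideal rings. Our main result is that the conjecture holds for these rings (see Theorem~\ref{Tlocal} for a formulation in terms of modules).

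\begin{theorem}\label{Tintro}
Let $R$ be a commutative Artinian principal ideal ring, and let $A\in\Mat_n(R)$. Then $A$ is canonically determined if and only if $I_s(x-A)$ is a principal ideal of $R[x]$ for all $1\le s\le n$.
\end{theorem}

The conjecture makes sense over every commutative Artinian local ring. In that generality it is false.

\begin{theorem}\label{Tcounter}
For every field $k$, there exist a commutative local $k$-algebra $R$ of dimension $10$ as a vector space and a canonically determined matrix $A\in\Mat_2(R)$ such that $I_1(x-A)$ is not principal.
\end{theorem}

\begin{remark}
The Artinian hypothesis cannot be dropped from Theorem~\ref{Tintro} either. Avni, Onn, Prasad and Vaserstein observed that every $2\times2$ matrix over a discrete valuation ring is canonically determined (\cite[Remark~1]{APOV}).
\end{remark}

Much of the work on similarity over Artinian local principal ideal rings proceeds by listing the classes. Nechaev did this for $3\times3$ matrices over rings of length two in \cite{Nec}, and $3\times 3$ matrices over rings of any length are treated in \cite{Piz} and \cite{APOV}. For rings of length two, Jambor and Plesken \cite{JP} and Prasad, Singla and Spallone \cite{PSS} reduce the problem to an orbit problem over the residue field; see \cite{PSS} for $n\le4$ and \cite{MSV} for $n=5$. In another direction, Kurakin \cite{Kur} refines the Fitting ideals to invariants that are complete for $n=2$. No such list can be expected for general $n$, because similarity in $\Mat_{4n}(\Z/p^2\Z)$ contains the simultaneous similarity problem for pairs in $\Mat_n(\Z/p\Z)$ (\cite[\S4]{Nag}). To our knowledge, Nechaev's conjecture has remained open.

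The ``if'' direction of Theorem~\ref{Tintro} is standard. For the converse, one has to produce a second similarity class with prescribed Fitting ideals, and these ideals can be quite complicated. The natural attempt is to perturb $A$ by a matrix with entries in the socle of $R$. It is not hard to find many perturbations that preserve the Fitting ideals. The difficulty is to show that they are not all induced by conjugation.

Our proof rests on two observations. The first is that the derivatives of the minors give explicit matrices commuting with $A$, and that if $A$ is canonically determined, then these account for nearly all of the reduction of the centralizer of $A$ modulo the maximal ideal. The second is that a canonically determined matrix is similar to its transpose, since the two have the same Fitting ideals. This is automatic over a field, but it is a real restriction over $R$ (see \cite{PSS}). It identifies the centralizer with a module of bilinear forms, and comparing symmetric forms with alternating ones shows that the reduction of the centralizer is larger than the first observation allows. The comparison is a version over $R$ of the classical count of symmetric solutions of $BA=A^{\tp}B$ (cf.\ \cite{TZ}). We arrange it so that the similarity between $A$ and $A^{\tp}$ need not be symmetric, which lets us include residue characteristic $2$.

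\subsection{Outline of the paper}\label{Soutline}
In \S\ref{Smodules}, we restate the problem in terms of modules over a local ring of $R[x]$. In \S\ref{Sreduction}, we settle one case with two generators by hand and use it to reduce to indecomposable modules.

In \S\ref{Slattices}, we attach some lattices of matrices to a presentation of such a module. They give positive integers $\rho_s$ and two lengths $\sigma$ and $\kappa$, and the rest of the proof consists of three inequalities among these numbers. Proposition~\ref{Psigma} bounds $\sigma$ from above. In \S\ref{Sselfdual}, we use the transpose to show that $\sum_s\rho_s\le\sigma+\kappa$ (Proposition~\ref{Plower}). In \S\ref{Sproof}, we count perturbations to bound $\kappa$ from above (Proposition~\ref{Pupper}), and we deduce Theorem~\ref{Tintro}. Theorem~\ref{Tcounter} is proved in \S\ref{Scounter}, which can be read on its own.

\section*{Notation and conventions}
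A commutative Artinian principal ideal ring is a finite product of local ones, and both conditions in Theorem~\ref{Tintro} can be checked on the factors. Both hold over a field. So until \S\ref{Scounter}, we assume that $R$ is a local principal ideal ring of finite length $\ell\ge2$, with maximal ideal $(\pi)$ and residue field $k$. We set $\eps=\pi^{\ell-1}$, so that $\pi\eps=\eps^2=0$. A bar denotes reduction modulo $\pi$.

For any matrix $\Theta$, we write $I_s(\Theta)$ for its ideal of $s\times s$ minors and $\Theta^{\tp}$ for its transpose. Two matrices $\Theta$ and $\Theta'$ are \emph{equivalent} if $\Theta'=P\Theta P'$ with $P$ and $P'$ invertible. The standard matrix units are written $e_{ij}$, and $\len$ denotes length.

\section{Matrices and modules}\label{Smodules}

\subsection{Ideals in the local rings of $R[x]$}\label{Sideals}
Every maximal ideal of $R[x]$ has the form $(\pi,\phi)$, where $\phi$ is monic and irreducible modulo $\pi$. Fix one, and let $(\Lambda,\fn)$ be the corresponding localization of $R[x]$. Then $D=\Lambda/\pi\Lambda$ is a discrete valuation ring with fraction field $K=k(x)$. We write $v$ for its valuation and $F$ for its residue field, and we also write $\phi$ for the uniformizer $\ol\phi$. An element $a\in\Lambda$ is \emph{regular} (a nonzerodivisor) if and only if $\ol a\ne0$, and the total ring of fractions of $\Lambda$ is $Q=\Lambda[1/\phi]$.

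Since $\Lambda$ is flat over $R$, multiplication by $\eps$ identifies $D$ with $\eps\Lambda$ and $K$ with $\eps Q$. So it makes sense to write $\eps z$ for $z\in K$, and $\eps z\in\Lambda$ if and only if $z\in D$.

If $\Theta$ is a square matrix over $\Lambda$ with regular determinant, then $\coker\Theta$ is free of finite rank over $R$. Indeed, $\Theta$ and $\ol\Theta$ are injective, so $\Tor_1^R(\coker\Theta,k)=0$, and $\coker\ol\Theta$ is finite-dimensional over $k$.

\begin{defn}\label{Ddefect}
Let $I\subseteq\Lambda$ be an ideal containing a regular element. Define integers $0\le c(I)\le d(I)$ by
\[
\ol I=\phi^{d(I)}D,\qquad \{z\in D\mid \eps z\in I\}=\phi^{c(I)}D,
\]
where $\ol I$ is the image of $I$ in $D$. Set $\delta(I)=d(I)-c(I)$.
\end{defn}

\begin{lemma}\label{Ldefect}
Let $I$ be as above, let $d=d(I)$, and let $a\in I$ satisfy $v(\ol a)=d$.
\begin{enumerate}[\upshape (i)]
\item The conditions that $I$ is principal, that $I=(a)$, and that $\delta(I)=0$ are equivalent.
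\item If $I$ is not principal, then $(\eps/\phi)I\subseteq I$ and $(\eps/\phi)a\notin(a)$.
\item There exists $y\in Q$ with $yI\subseteq\Lambda$ and $\ol y=\phi^{-c(I)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $d>0$. Since $\Lambda/(a)$ is free over $R$, its $\pi$-torsion is $\eps(\Lambda/(a))\cong D/\phi^dD$. So $c((a))=d$, and the socle of $\Lambda/(a)$ is simple, generated by $\eps\phi^{d-1}$. The first fact, applied to a generator of $I$, shows that $\delta(I)=0$ if $I$ is principal. The second shows that if $I\neq(a)$, then $\eps\phi^{d-1}\in I$, so $\delta(I)\ge1$. This proves (i). It also proves (ii), because $(\eps/\phi)I=(\eps/\phi)a\Lambda=\eps\phi^{d-1}\Lambda$.

The ring $\Lambda$ is one-dimensional and Gorenstein, as $\Lambda/\phi\Lambda$ is an Artinian principal ideal ring. Over such a ring, every ideal containing a regular element is reflexive (\cite[\S6]{Bass}). That is, if $I^{-1}=\{y\in Q\mid yI\subseteq\Lambda\}$, then $I=\{z\in Q\mid zI^{-1}\subseteq\Lambda\}$. Let $\phi^{-m}D$ be the image of $I^{-1}$ in $K$. Then $\eps\phi^j\in I$ if and only if $j\ge m$. So $m=c(I)$, proving (iii).
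\end{proof}

\subsection{Admissible modules}\label{Sadmissible}
For $A\in\Mat_n(R)$, let $M_A$ be $R^n$ with $x$ acting by $A$. This is the cokernel of $x-A$, and two matrices are similar if and only if their modules are isomorphic.

We call a $\Lambda$-module \emph{admissible} if it is free of finite rank over $R$. Such a module $M$ has the form $M_A$, so it is the cokernel of a square matrix over $\Lambda$ with regular determinant. After eliminating unit entries, we get a \emph{minimal presentation} $M=\coker\Theta$, where $\Theta\in\Mat_g(\fn)$ has regular determinant and $g$ is the minimal number of generators of $M$. Minimal presentations of isomorphic modules are equivalent. The Fitting ideals of $M$ are $I_g(\Theta)\subseteq\dots\subseteq I_1(\Theta)$, followed by unit ideals.

\begin{defn}
An admissible module $M$ is \emph{determined} if every admissible module with the same Fitting ideals is isomorphic to $M$.
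\end{defn}

The next lemma is standard.

\begin{lemma}\label{Lsplit}
Let $\Theta\in\Mat_g(\Lambda)$ have regular determinant.
\begin{enumerate}[\upshape (i)]
\item If $I_s(\Theta)$ is principal for some $1\le s<g$, then $\Theta$ is equivalent to a block diagonal matrix with blocks of sizes $s$ and $g-s$.
\item If every $I_s(\Theta)$ is principal, then $\Theta$ is equivalent to $\diag(f_1,\dots,f_g)$, where $f_1\mid\dots\mid f_g$ and $I_s(\Theta)=(f_1\cdots f_s)$. In particular, $\coker\Theta$ is determined.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\Lambda$ is local, a principal $I_s(\Theta)$ is generated by one of the minors, which we may take to be the upper left one. This minor divides $\det\Theta$, so it is regular. Write $\Theta$ in blocks $\Theta_{ij}$ accordingly. By Cramer's rule, $\Theta_{11}^{-1}\Theta_{12}$ and $\Theta_{21}\Theta_{11}^{-1}$ have entries in $\Lambda$, so we can clear $\Theta_{12}$ and $\Theta_{21}$. This proves (i). In (ii), the case $s=1$ makes $\Theta$ equivalent to $f_1\cdot(1\oplus\Theta')$. Since $I_s(\Theta)=f_1^sI_{s-1}(\Theta')$, we conclude by induction on $g$.
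\end{proof}

We can now state the local form of our main result. Its proof occupies \S\ref{Sreduction}--\S\ref{Sproof}.

\begin{theorem}\label{Tlocal}
All Fitting ideals of a determined admissible $\Lambda$-module are principal.
\end{theorem}

\begin{example}\label{Ebasic}
Let $\ell=2$ and $\phi=x$, and let $\Theta=x-\pi\xi$ for a non-scalar matrix $\xi\in\Mat_g(k)$. Then $I_s(\Theta)=(x^s,\pi x^{s-1})$ for $s<g$, so $\delta(I_s(\Theta))=1$, while $\det\Theta=x^g-\pi\tr(\xi)x^{g-1}$. The module $\coker\Theta$ remembers the similarity class of $\xi$, but its Fitting ideals remember only the trace.
\end{example}

\section{Reduction to indecomposable modules}\label{Sreduction}

We begin with a case in which a second module can be written down. The invariant that distinguishes it lies in the kernel of $\Sym^2I\to I^2$, a module studied in \cite{SV}.

\begin{prop}\label{Ptwo}
Let $\Theta\in\Mat_2(\fn)$ have regular determinant. If $I=I_1(\Theta)$ is generated by two elements and is not principal, then $\coker\Theta$ is not determined.
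\end{prop}

\begin{proof}
Write $I=(a,b)$ with $v(\ol a)=d(I)$, and write $*$ for the product in the symmetric algebra of $I$. By Lemma~\ref{Ldefect}(ii), there are $u,u'\in\Lambda$ with $ub=(\eps/\phi)a+u'a$, and $ub\notin(a)$. Multiplying by $b$ gives $ub^2=ab'$, where $b'=(\eps/\phi)b+u'b$ lies in $I$. Thus
\[
\eta=u\,(b*b)-a*b'
\]
lies in the kernel of $\Sym^2I\to I^2$. The module $I/(a)$ is cyclic, so $\Sym^2(I/(a))\cong\Lambda/((a):b)$. The image of $\eta$ there is the class of $u$, so $\eta\ne0$.

For a $2\times 2$ matrix $\Psi$ with entries in $I$, let $[\Psi]\in\Sym^2I$ be its determinant computed in the symmetric algebra. Write $[\Theta]+\eta=\alpha\,(a*a)+\beta\,(a*b)+\gamma\,(b*b)$, and let
\[
\Theta'=\begin{pmatrix}a&b\\-\gamma b&\alpha a+\beta b\end{pmatrix}.
\]
Then $I_1(\Theta')=I$ and $[\Theta']=[\Theta]+\eta$, so $\det\Theta'=\det\Theta$. Suppose $\Theta'=P\Theta P'$ with $P,P'\in\GL_2(\Lambda)$. Since $\det\Theta$ is regular, $\det(PP')=1$. But then $[\Theta']=\det(PP')[\Theta]=[\Theta]$, a contradiction.
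\end{proof}

\begin{corollary}\label{Cindec}
If Theorem~\ref{Tlocal} is false, then there is an indecomposable determined module with a minimal presentation $\Theta\in\Mat_g(\fn)$ such that $g\ge2$ and none of $I_1(\Theta),\dots,I_{g-1}(\Theta)$ is principal.
\end{corollary}

\begin{proof}
Take a counterexample $M$ with $g$ minimal. Clearly $g\ge2$. The Fitting ideals of a direct sum depend only on those of the summands, so by the Krull--Schmidt theorem, every direct summand of $M$ is determined. Hence all proper summands have principal Fitting ideals.

Suppose $M$ is decomposable. By Lemma~\ref{Lsplit}(ii), $M\cong\bigoplus_{i=1}^g\Lambda/(f_i)$. If $g=2$, this contradicts Proposition~\ref{Ptwo}. If $g\ge3$, then each $\Lambda/(f_i)\oplus\Lambda/(f_j)$ is a proper summand, so each $(f_i,f_j)$ is principal. The ideals $(f_i)$ are then totally ordered by inclusion, and $M$ is not a counterexample. So $M$ is indecomposable, and Lemma~\ref{Lsplit}(i) gives the last assertion.
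\end{proof}

\section{Some lattices attached to a presentation}\label{Slattices}

The following notation is in force through \S\ref{Sproof}.

\begin{notation}\label{Nmain}
Let $M=\coker\Theta$ be a minimal presentation of an admissible module, with $g\ge2$, and assume that $I_s=I_s(\Theta)$ is not principal for $1\le s<g$. Lifting the row and column operations that put $\ol\Theta$ in Smith normal form, we may assume
\[
\ol\Theta=\diag(\phi^{a_1},\dots,\phi^{a_g}),\qquad 1\le a_1\le\dots\le a_g.
\]
For $T\subseteq\{1,\dots,g\}$, write $a_T=\sum_{i\in T}a_i$ and $e_T=\sum_{i\in T}e_{ii}$. Write $d_s=a_1+\dots+a_s$ and $p_s=e_{11}+\dots+e_{ss}$. Then $d(I_s)=d_s$, and the rank of $M$ over $R$ is $d_g\deg\phi$. Unless stated otherwise, the letters $s$ and $t$ range over $\{1,\dots,g-1\}$. Set $c_s=c(I_s)$ and $\delta_s=d_s-c_s$. By Lemma~\ref{Ldefect}(i), $\delta_s\ge1$.
\end{notation}

\subsection{Endomorphisms}\label{Send}
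Let
\[
\mc A=\Mat_g(\Lambda)\cap\Theta\Mat_g(\Lambda)\Theta^{-1},\qquad
\fh=\Mat_g(D)\cap\ol\Theta\Mat_g(D)\ol\Theta^{-1},\qquad
\fo=\ol\Theta\Mat_g(D).
\]
Then $\End(M)=\mc A/\Theta\Mat_g(\Lambda)$ and $\End(\ol M)=\fh/\fo$. Let $\fa$ be the image of $\mc A$ in $\fh$. It is a $D$-subalgebra containing $\fo$, and $\fa/\fo$ is the image of $\End(M)$ in $\End(\ol M)$.

The matrices
\[
h_{ij}=\phi^{\max(0,\,a_i-a_j)}e_{ij}
\]
form a $D$-basis of $\fh$, and the $\phi^{a_i}e_{ij}=\phi^{\min(a_i,a_j)}h_{ij}$ form a basis of $\fo$. The map $\tau(Z)=\ol\Theta Z^{\tp}\ol\Theta^{-1}$ is an anti-involution of $\fh$ with $\tau(h_{ij})=h_{ji}$. It preserves $\fo$.

\subsection{Endomorphisms coming from minors}\label{Sminors}
For a $g\times g$ matrix $Y$, define $Y^{[s]}$ by $\wedge^s(1+zY)\equiv1+zY^{[s]}\pmod{z^2}$, where $z$ is a variable. Its rows and columns are indexed by the $s$-element subsets $S,T$ of $\{1,\dots,g\}$. For $Y\in\Mat_g(K)$, we have
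\begin{equation}\label{Eminor}
\bigl(Y^{[s]}\cdot\wedge^s\ol\Theta\bigr)_{S,T}=\phi^{d_s}\tr(Yf_{S,T}),
\end{equation}
where
\[
f_{S,T}=\begin{cases}
\phi^{a_T-d_s}e_T&\text{if }S=T,\\
\pm\phi^{a_T-d_s}e_{ij}&\text{if }T\setminus S=\{i\}\text{ and }S\setminus T=\{j\},\\
0&\text{otherwise.}
\end{cases}
\]
Let $\ff_s$ be the $D$-span of the $f_{S,T}$.

\begin{prop}\label{Pfitting}
We have $\phi^{\delta_s}\ff_s\subseteq\fa$.
\end{prop}

\begin{proof}
Choose $y$ as in Lemma~\ref{Ldefect}(iii) for the ideal $I_s$. Given $S$ and $T$, let $Z\in\Mat_g(Q)$ be the matrix such that
\[
\tr(YZ)=y\bigl(Y^{[s]}\cdot\wedge^s\Theta\bigr)_{S,T}\qquad\text{for all }Y\in\Mat_g(Q).
\]
If $Y\in\Mat_g(\Lambda)$, the right-hand side lies in $yI_s\subseteq\Lambda$. The same is true if $Y=\Theta Y'\Theta^{-1}$ with $Y'\in\Mat_g(\Lambda)$, since then $Y^{[s]}\cdot\wedge^s\Theta=\wedge^s\Theta\cdot(Y')^{[s]}$. So $Z$ and $\Theta^{-1}Z\Theta$ both have entries in $\Lambda$, that is, $Z\in\mc A$. By (\ref{Eminor}), $\ol Z=\phi^{\delta_s}f_{S,T}$.
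\end{proof}

The module $\ff_s$ need not be an ideal of $\fh$, but it is close to one. Let $\fj_s$ be the two-sided ideal of $\fh$ generated by $h_{s,s+1}$ and $h_{s+1,s}$. It is stable under $\tau$.

\begin{lemma}\label{Ljs}\hfill
\begin{enumerate}[\upshape (i)]
\item The matrices $\phi^{m_s(i,j)}e_{ij}$ for $1\le i,j\le g$ form a basis of $\fj_s$, where
\[
m_s(i,j)=\begin{cases}
0&\text{if }i\le s<j,\\
a_i-a_j&\text{if }j\le s<i,\\
a_{s+1}-a_j&\text{if }i,j\le s,\\
a_i-a_s&\text{if }i,j>s.
\end{cases}
\]
\item The module $\ff_s$ contains these basis elements for $i\ne j$. It also contains $p_s$, as well as $\phi^{a_j-a_i}(e_{jj}-e_{ii})$ for $i\le s<j$.
\item We have $\ff_s\subseteq\fj_s+Dp_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ideal $\fj_s$ is spanned by the products $h_{is}h_{s,s+1}h_{s+1,j}$ and $h_{i,s+1}h_{s+1,s}h_{sj}$. These are $e_{ij}$ times the powers of $\phi$ with exponents
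\begin{gather*}
\max(0,a_i-a_s)+\max(0,a_{s+1}-a_j),\\
\max(0,a_i-a_{s+1})+(a_{s+1}-a_s)+\max(0,a_s-a_j).
\end{gather*}
The smaller of the two is $m_s(i,j)$, which proves (i).

For $i\ne j$, the minimum of $a_T-d_s$ over $s$-element sets $T$ containing $i$ but not $j$ is also $m_s(i,j)$. In the four cases it is attained at
\[
\{1,\dots,s\},\quad(\{1,\dots,s\}\setminus\{j\})\cup\{i\},\quad\{1,\dots,s+1\}\setminus\{j\},\quad\{1,\dots,s-1\}\cup\{i\},
\]
respectively. This gives the assertions of (ii) and (iii) about off-diagonal matrices. The rest of (ii) comes from $f_{T,T}$ with $T$ differing from $\{1,\dots,s\}$ by at most one exchange. Lastly, for any $T$, the matrix $e_T-p_s$ is a sum of terms $e_{jj}-e_{ii}$ with $i\le s<j$, and $a_T-d_s$ is the sum of the corresponding non-negative numbers $a_j-a_i$. Each $a_j-a_i$ is at least $m_s(i,i)$ and at least $m_s(j,j)$. So $\phi^{a_T-d_s}(e_T-p_s)\in\fj_s$, which finishes (iii).
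\end{proof}

\subsection{The lattices $\fj$ and $\fz$}\label{Sjz}

\begin{defn}\label{Djz}
Set
\[
\fj=\fo+\sum_s\phi^{\delta_s}\fj_s,\qquad \fz=\fj+D\cdot1+\sum_sD\phi^{\delta_s}p_s.
\]
Let $\rho_s$ be the least integer such that $\phi^{\rho_s}e_{s,s+1}\in\fj$. We call $s$ \emph{essential} if $\rho_s=\delta_s$, and we write $\nu$ for the number of essential indices.
\end{defn}

Note that $\fj$ is a $\tau$-stable two-sided ideal of $\fh$, that it is spanned by multiples of the matrix units, and that $\fj\subseteq\phi\fh$. Since $h_{s,s+1}=e_{s,s+1}$, we have $1\le\rho_s\le\delta_s$ and
\begin{equation}\label{Erhoj}
\phi^{\rho_s}\fj_s\subseteq\fj.
\end{equation}
Moreover,
\begin{equation}\label{Erho}
\rho_s=\min_t\bigl(\delta_t+m_t(s,s+1)\bigr),\qquad
m_t(s,s+1)=\begin{cases}a_s-a_t&\text{if }t\le s,\\ a_{t+1}-a_{s+1}&\text{if }t\ge s.\end{cases}
\end{equation}
The summand $\fo$ does not affect this minimum, because $\delta_1\le a_1$ makes the term with $t=1$ at most $a_s$.

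By Proposition~\ref{Pfitting} and Lemma~\ref{Ljs}(ii), $\fz\subseteq\fa+\fj$. So we can define
\begin{equation}\label{Elengths}
\sigma=\len\bigl((\fa+\fj)/\fa\bigr),\qquad\kappa=\len\bigl((\fa+\fj)/\fz\bigr).
\end{equation}
One can think of $\kappa$ as counting the endomorphisms of $\ol M$ that lift to $M$ but are not explained by the minors.

\begin{lemma}\label{Lz}\hfill
\begin{enumerate}[\upshape (i)]
\item We have $\phi^{\rho_s}\ff_s\subseteq\fz$ for all $s$.
\item The diagonal matrices in $\fz$ have colength at least $\sum_s\rho_s$ in the diagonal matrices in $\fh$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{Erhoj}) and Lemma~\ref{Ljs}(iii), part (i) reduces to showing $\phi^{\rho_s}p_s\in\fz$. Let $t$ attain the minimum in (\ref{Erho}). For $\min(s,t)<i\le\max(s,t)$, we have $m_t(i,i)\le m_t(s,s+1)$. Hence $\phi^{\rho_s}(p_s-p_t)\in\phi^{\delta_t}\fj_t$. Also $\phi^{\rho_s}p_t\in\fz$, since $\rho_s\ge\delta_t$. This proves (i).

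Every element of $\fz$ commutes with $e_{s,s+1}$ modulo $\fj$, because $\fj$ is an ideal and $[p_t,e_{s,s+1}]$ equals $e_{s,s+1}$ if $t=s$ and $0$ otherwise. So if $\diag(z_1,\dots,z_g)\in\fz$, then $z_s\equiv z_{s+1}\pmod{\phi^{\rho_s}}$ for all $s$. This proves (ii).
\end{proof}

\begin{prop}\label{Psigma}
There is a set $\mc V\subseteq\{2,\dots,g-2\}$, possibly empty, such that
\[
\sigma\le\sum_{t\in\mc V}\rho_t,
\]
and such that neither $t-1$ nor $t+1$ is essential when $t\in\mc V$.
\end{prop}

\begin{proof}
If $s$ is not essential, then $\phi^{\delta_s}\fj_s\subseteq\phi\fj$ by (\ref{Erhoj}). Since $\fo\subseteq\fa$, Nakayama's lemma shows that $(\fa+\fj)/\fa$ is the sum of the images of the $\phi^{\delta_t}\fj_t$ with $t$ essential.

Fix an essential $t$, and write $b_t=\delta_t+a_{t+1}-a_t$. By Proposition~\ref{Pfitting} and Lemma~\ref{Ljs}(ii), the off-diagonal basis elements of $\phi^{\delta_t}\fj_t$ lie in $\fa$, and
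\[
\phi^{\delta_t+a_j-a_i}e_{ii}\equiv\phi^{\delta_t+a_j-a_i}e_{jj}\pmod\fa\qquad\text{for }i\le t<j.
\]
In particular, $\phi^{b_t}e_{tt}$ and $\phi^{b_t}e_{t+1,t+1}$ have the same class $w_t$ modulo $\fa$. Taking $i=t$ or $j=t+1$, we see that every diagonal basis element of $\phi^{\delta_t}\fj_t$ maps to a multiple of $w_t$. As $\fa$ is a ring, it contains
\[
(\phi^{\delta_t}h_{t,t+1})(\phi^{\delta_t}h_{t+1,t})=\phi^{\delta_t+b_t}e_{tt}.
\]
So the image of $\phi^{\delta_t}\fj_t$ is $Dw_t$, and its length is at most $\delta_t=\rho_t$. Let $\mc V$ be the set of essential $t$ with $w_t\ne0$. The bound on $\sigma$ follows.

Since $\fa$ contains $\phi^{\delta_1}p_1=\phi^{\delta_1}e_{11}$ and $\phi^{\delta_{g-1}}(1-p_{g-1})=\phi^{\delta_{g-1}}e_{gg}$, neither $1$ nor $g-1$ lies in $\mc V$. Suppose that $t$ and $s=t\pm1$ are both essential. By (\ref{Erho}), $\delta_s=\rho_s\le b_t$, so $\phi^{b_t}(p_s-p_t)\in\fa$. As $p_s-p_t$ is $e_{t+1,t+1}$ or $-e_{tt}$, we get $w_t=0$.
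\end{proof}

\section{Self-dual modules}\label{Sselfdual}

We call $M_A$ \emph{self-dual} if $A$ is similar to $A^{\tp}$. Since $x-A$ and $x-A^{\tp}$ have the same ideals of minors, a determined module is self-dual.

If $V$ is a finite-dimensional $k$-vector space with an involution $\tau$, write $V^\tau$ for the fixed subspace, and set
\[
\chi(V)=\dim V^\tau-\dim(1-\tau)V=2\dim V^\tau-\dim V.
\]

\begin{lemma}\label{Lforms}
Let $A\in\Mat_n(R)$ be similar to $A^{\tp}$. Let $V\subseteq\Mat_n(k)$ be the image of
\[
\mc B(A)=\{B\in\Mat_n(R)\mid BA=A^{\tp}B\},
\]
with $\tau$ acting by transposition. Then $\chi(V)\ge n$.
\end{lemma}

\begin{proof}
For a map $\alpha\colon L\to L'$ of free $R$-modules of finite rank, let $f(\alpha)$ be the dimension of the image of $\ker\alpha$ in $L/\pi L$. This is the rank of $L$ minus the number of nonzero entries in the Smith normal form of $\alpha$. So if $\alpha^*$ is the dual map, then $f(\alpha)-f(\alpha^*)=\operatorname{rank}L-\operatorname{rank}L'$.

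Let $\Sym_n$ and $\Alt_n$ be the modules of symmetric and alternating matrices over $R$, where alternating means skew-symmetric with zero diagonal. For
\[
\alpha\colon\Sym_n\to\Alt_n,\qquad B\mapsto BA-(BA)^{\tp},
\]
we obtain $f(\alpha)-f(\alpha^*)=n$. The kernel of $\alpha$ consists of symmetric elements of $\mc B(A)$, so $f(\alpha)\le\dim V^\tau$.

Identify $\Alt_n$ with its dual using $\langle C,C'\rangle=\sum_{i<j}C_{ij}C'_{ij}$. Then $\langle C,\alpha(B)\rangle=\tr(C^{\tp}BA)=-\tr(ACB)$. So $C\in\ker\alpha^*$ whenever $AC$ is alternating. If $Y\in\mc B(A^{\tp})$, then $AY=YA^{\tp}$, and $C=Y-Y^{\tp}$ satisfies $AC=AY-(AY)^{\tp}$. Thus $\ker\alpha^*$ contains $(1-\tau)\mc B(A^{\tp})$. Writing $A^{\tp}=P^{-1}AP$, we have $\mc B(A^{\tp})=P^{\tp}\mc B(A)P$. It follows that $f(\alpha^*)\ge\dim(1-\tau)V$, which proves the lemma.
\end{proof}

\begin{prop}\label{Plower}
If $M$ is self-dual, then $\sum_s\rho_s\le\sigma+\kappa$.
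\end{prop}

\begin{proof}
Write $M=M_A$, where $A$ has size $n=d_g\deg\phi$. The elements of $\mc B(A)$ are the bilinear forms on $M$ for which $x$ is self-adjoint. Call such forms \emph{invariant}, and likewise on $\ol M=D^g/\ol\Theta D^g$.

Choose a $k$-linear map $\lambda\colon K/D\to k$ that is nonzero on $\phi^{-1}D/D$. Then
\[
\beta(m,m')=\lambda\bigl(m^{\tp}\,\ol\Theta^{-1}m'\bigr)
\]
is a nondegenerate, symmetric, invariant form on $\ol M$. Sending $Z$ to the form $\beta(m,Zm')$ identifies $\fh/\fo$ with the space of all invariant forms on $\ol M$. Under this identification, transposition becomes the involution $\tau$ of \S\ref{Send}.

Since $M$ is self-dual, $\mc B(A)$ contains an invertible matrix $B_0$, and $\mc B(A)=B_0\End(M)$. So the space $V$ of Lemma~\ref{Lforms} is $u\cdot(\fa/\fo)$ for some unit $u$ of $\fh/\fo$. Let $J=\fj/\fo$ and $r=\len(\fz/\fj)$. As $uJ=J$, the definitions (\ref{Elengths}) give
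\[
\len\bigl(V/(V\cap J)\bigr)=\kappa+r,\qquad\len\bigl(J/(V\cap J)\bigr)=\sigma.
\]
Therefore $\len V^\tau\le\len J^\tau+\kappa+r$ and $\len V=\len J-\sigma+\kappa+r$. Dividing the inequality of Lemma~\ref{Lforms} by $\deg\phi$, we get
\begin{equation}\label{Echi}
d_g\le2\len V^\tau-\len V\le(2\len J^\tau-\len J)+r+\sigma+\kappa.
\end{equation}

Now $J$ is the direct sum of its components $J_{ij}$ along the matrix units. The involution $\tau$ fixes each $J_{ii}$ pointwise and exchanges $J_{ij}$ with $J_{ji}$. So $2\len J^\tau-\len J=\sum_i\len J_{ii}$. Since $\fz$ is obtained from $\fj$ by adding diagonal matrices, $r+\sum_i\len J_{ii}$ is the length of the diagonal part of $\fz/\fo$. The diagonal part of $\fh/\fo$ has length $d_g$, so this is at most $d_g-\sum_s\rho_s$ by Lemma~\ref{Lz}(ii). Substituting into (\ref{Echi}) completes the proof.
\end{proof}

\begin{example}\label{Esharp}
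In Example~\ref{Ebasic}, we have $\fj=\fo=x\fh$ and $\fz=D+x\fh$, so $\sigma=0$ and every $\rho_s$ is $1$. The algebra $\fa/\fo$ is the centralizer of $\xi$. Proposition~\ref{Plower} says that this centralizer has dimension at least $g$, and it is an equality when $\xi$ is cyclic.
\end{example}

\section{Perturbations with the same Fitting ideals}\label{Sproof}

For a $D$-lattice $L\subseteq\Mat_g(K)$, let $L^\vee=\{X\mid\tr(XL)\subseteq D\}$. This duality reverses inclusions and preserves colengths, and it takes $\fh$-bimodules to $\fh$-bimodules. We have
\[
\fo^\vee=\Mat_g(D)\ol\Theta^{-1},\qquad\fh^\vee=\Mat_g(D)+\ol\Theta\Mat_g(D)\ol\Theta^{-1},
\]
and $\fh^\vee\subseteq\fz^\vee\subseteq\fj^\vee\subseteq\fo^\vee$. For $X\in\fo^\vee$, set
\[
\Theta_X=(1+\eps X)\Theta\in\Mat_g(\fn),\qquad M_X=\coker\Theta_X.
\]
Since $\Theta_X$ reduces to $\ol\Theta$, the module $M_X$ is admissible. Adding $Y+\ol\Theta Y'\ol\Theta^{-1}\in\fh^\vee$ to $X$ replaces $\Theta_X$ by $(1+\eps Y)\Theta_X(1+\eps Y')$. So the isomorphism class of $M_X$ depends only on the class of $X$ in $\fo^\vee/\fh^\vee$, which is the dual of $\End(\ol M)$. For $\ell=2$, this is essentially the parametrization of lifts used in \cite{JP} and \cite{PSS}. We will only need the submodule
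\[
N=\fz^\vee/\fh^\vee.
\]

\subsection{Perturbations preserving the Fitting ideals}\label{Spreserve}
For $X\in\fz^\vee$, we have $\tr X\in D$, so $\det\Theta_X=(1+\eps\tr X)\det\Theta$ generates $I_g(\Theta)$. The other ideals may shrink. For instance, in Example~\ref{Ebasic} with $\tr\xi=0$, the perturbation $X=\xi/x$ makes $\Theta_X$ scalar. Let
\[
\Sigma_s=\{X\in\fz^\vee\mid I_s(\Theta_X)\ne I_s\}.
\]
This set is stable under translation by $\fh^\vee$.

\begin{lemma}\label{Lbad}\hfill
\begin{enumerate}[\upshape (i)]
\item If $s$ is not essential, then $\Sigma_s$ is empty.
\item If $\Sigma_s$ is not empty, then it is the preimage of an affine subspace of the $F$-vector space $\fz^\vee/\phi\fz^\vee$ that does not contain $0$.
\item Suppose $\delta_1=\dots=\delta_{g-1}=1$ and $\Sigma_s$ is not empty. Then $I_s$ is generated by two elements, and the subspace in {\upshape(ii)} has codimension at least $2(g-1)$.
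\end{enumerate}
\end{lemma}

\begin{proof}
Write $\omega=\eps\phi^{c_s}\in I_s$. Let $\mu_{S,T}(X)$ be the $(S,T)$ minor of $\Theta_X$. By (\ref{Eminor}),
\begin{equation}\label{Eperturb}
\mu_{S,T}(X)=\mu_{S,T}(0)+\tr(X\phi^{\delta_s}f_{S,T})\,\omega.
\end{equation}
By Lemma~\ref{Lz}(i), the trace lies in $\phi^{\delta_s-\rho_s}D$ for $X\in\fz^\vee$. In particular,
\begin{equation}\label{Eomega}
I_s(\Theta_X)+(\omega)=I_s.
\end{equation}
If $s$ is not essential, then the minors are unchanged modulo $\fn I_s$, and (i) follows from Nakayama's lemma.

In general, $X\in\Sigma_s$ if and only if some nonzero $F$-linear functional $\theta$ on $I_s/\fn I_s$ kills every $\mu_{S,T}(X)$. By (\ref{Eomega}) we may normalize $\theta(\omega)=1$. By (\ref{Eperturb}), the conditions on the pair $(\theta,X)$ are then affine-linear, and they depend only on $X$ modulo $\phi\fz^\vee$. Projecting to the second factor proves (ii), as clearly $0\notin\Sigma_s$.

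For (iii), let $X\in\Sigma_s$. By (\ref{Eomega}), $I_s(\Theta_X)$ does not contain $\omega=\eps\phi^{d_s-1}$. So by Lemma~\ref{Ldefect}(i), it is generated by the upper left $s\times s$ minor $\Delta(X)$ of $\Theta_X$, and $I_s=(\Delta(X),\omega)$. If $S\ne T$, then $\mu_{S,T}(X)$ reduces to $0$, so it lies in $\pi\Delta(X)\Lambda=\pi\Delta(0)\Lambda$. Hence for $X,X'\in\Sigma_s$,
\[
\eps\phi^{d_s}\tr\bigl((X-X')f_{S,T}\bigr)=\mu_{S,T}(X)-\mu_{S,T}(X')\in(\Delta(0)).
\]
Since $c((\Delta(0)))=d_s$, this means that $\tr((X-X')f_{S,T})\in D$. When exactly one of $i,j$ is at most $s$, the matrix $h_{ij}$ is $\pm f_{S,T}$ for some $S\neq T$, by the proof of Lemma~\ref{Ljs}. So for these $2s(g-s)\ge2(g-1)$ pairs $(i,j)$, the class of $\tr(X\phi h_{ij})$ in $F$ is constant on $\Sigma_s$. Under our hypothesis, $\fz$ is the direct sum of its diagonal part and the $D\phi h_{ij}$ with $i\ne j$. So these functionals on $\fz^\vee/\phi\fz^\vee$ are linearly independent, proving (iii).
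\end{proof}

\subsection{Perturbations preserving the module}\label{Sorbit}
Let $\Omega\subseteq N$ be the set of classes $X$ with $M_X\cong M$. If $k$ is finite, write $q=|F|$.

\begin{lemma}\label{Lorbit}
Suppose $M$ is indecomposable.
\begin{enumerate}[\upshape (i)]
\item If $k$ is infinite and $\kappa>0$, then $\Omega$ is not Zariski dense in the $k$-vector space $N$.
\item If $k$ is finite, then $|\Omega|<2q^{-\kappa}|N|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the ring of pairs $(P,P')\in\Mat_g(\Lambda)^2$ with $P\Theta\equiv\Theta P'\pmod\eps$. For such a pair, $\ol P\in\fh$, and there is a unique $\partial\in\fo^\vee$ with
\[
P-\Theta P'\Theta^{-1}=\eps\partial.
\]
For a product of two pairs, this matrix is $\partial_1\ol P_2+\ol P_1\partial_2$. So $(P,P')\mapsto(\ol P,\partial)$ is a $\Lambda$-algebra homomorphism to $(\fh/\fo)\oplus(\fo^\vee/\fh^\vee)$, where the second summand is an ideal of square zero. Since $\fj^\vee$ is an $\fh$-bimodule, the images of the pairs with $\partial\in\fj^\vee$ form a subalgebra $E_1$. It is finite-dimensional over $k$.

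Let $E_0\subseteq E_1$ be the subalgebra where the second component vanishes. If $\partial=Y+\ol\Theta Y'\ol\Theta^{-1}$ with $Y,Y'\in\Mat_g(D)$, then $P-\eps Y=\Theta(P'+\eps Y')\Theta^{-1}$ lies in $\mc A$. It follows that $E_0=\fa/\fo$. This is a nonzero quotient of $\End(M)$, so it is a local ring.

For any pair as above and any $Z\in\mc A$,
\[
\eps\tr(\partial\ol Z)=\tr(PZ)-\tr(P'\Theta^{-1}Z\Theta)\in\Lambda.
\]
So $\partial\in\fa^\vee$. Hence the second projection embeds $E_1/E_0$ in $(\fa+\fj)^\vee/\fh^\vee$, and
\begin{equation}\label{Ecolength}
\len E_1-\len E_0\le\len N-\kappa.
\end{equation}

Define $\psi\colon E_1^\times\to\fo^\vee/\fh^\vee$ by $\psi(\ol P,\partial)=\partial\ol P^{-1}$. This map is invariant under right multiplication by $E_0^\times$. We claim that its image contains $\Omega$. Indeed, if $X\in\fz^\vee$ and $M_X\cong M$, then $P\Theta=\Theta_XP'$ for some $P,P'\in\GL_g(\Lambda)$. This pair has $\partial=X\ol P\in\fj^\vee$. Since $\ol P$ is a unit of $\fh$, the element $(\ol P,\partial)$ is a nonzerodivisor, and thus a unit, in $E_1$. This proves the claim.

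The map $\psi$ is induced by a morphism from the algebraic group of units of $E_1$, whose nonempty fibers have dimension at least $\dim_kE_0$. So the Zariski closure of $\Omega$ has dimension at most $\dim_kE_1-\dim_kE_0$, and (i) follows from (\ref{Ecolength}). If $k$ is finite, at least half of the elements of the local ring $E_0$ are units. So $|\Omega|\le|E_1^\times|/|E_0^\times|<2|E_1|/|E_0|$, and (ii) follows from (\ref{Ecolength}).
\end{proof}

\begin{prop}\label{Pupper}
Suppose $M$ is indecomposable and determined. Then $\kappa\le\nu$. If moreover $\delta_1=\dots=\delta_{g-1}=1$, then $\kappa<g-1$.
\end{prop}

\begin{proof}
Since $M$ is determined, $\Omega$ is the complement in $N$ of the images of the $\Sigma_s$. If $k$ is infinite, then $\Omega$ is Zariski dense by Lemma~\ref{Lbad}(ii). So $\kappa=0$ by Lemma~\ref{Lorbit}(i), and we are done.

Assume $k$ is finite. The complement of $\bigcup_s\Sigma_s$ in $\fz^\vee$ is stable under translation by both $\fh^\vee$ and $\phi\fz^\vee$, so we can compute the proportion $|\Omega|/|N|$ in $\fz^\vee/\phi\fz^\vee$. By Lemma~\ref{Lbad}(i), (ii), at most $\nu$ of the $\Sigma_s$ are nonempty, and each of these misses some linear hyperplane. Intersecting the hyperplanes gives $|\Omega|/|N|\ge q^{-\nu}$. By Lemma~\ref{Lorbit}(ii), $q^{\kappa-\nu}<2$, so $\kappa\le\nu$.

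Now suppose all $\delta_s$ equal $1$. If $g=2$, then $\Sigma_1$ is empty by Lemma~\ref{Lbad}(iii) and Proposition~\ref{Ptwo}. So $\Omega=N$, and Lemma~\ref{Lorbit}(ii) gives $\kappa=0$. If $g\ge3$, then Lemma~\ref{Lbad}(iii) gives
\[
|\Omega|/|N|\ge1-(g-1)q^{-2(g-1)}>\tfrac12.
\]
So $q^\kappa<4$, and $\kappa\le1<g-1$.
\end{proof}

\subsection{Proof of the conjecture}\label{Sconclusion}

\begin{proof}[Proof of Theorem~\ref{Tlocal}]
Suppose the theorem is false, and let $M$ be as in Corollary~\ref{Cindec}. Then we are in the situation of Notation~\ref{Nmain}, and $M$ is indecomposable, determined, and therefore self-dual. Let $\mc V$ be as in Proposition~\ref{Psigma}. Combining Propositions~\ref{Psigma}, \ref{Plower} and~\ref{Pupper} with $\rho_s\geq 1$, we obtain
\begin{equation}\label{Efinal}
g-1-|\mc V|\le\sum_{s\notin\mc V}\rho_s\le\kappa\le\nu.
\end{equation}

If $\mc V$ is not empty, then $(\min\mc V)-1$ and the $t+1$ with $t\in\mc V$ are $|\mc V|+1$ distinct elements of $\{1,\dots,g-1\}$, none of which is essential. So $\nu\le g-2-|\mc V|$, contradicting (\ref{Efinal}).

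If $\mc V$ is empty, then equality holds throughout (\ref{Efinal}), because $\nu\le g-1$. So every $s$ is essential, $\delta_s=\rho_s=1$ for all $s$, and $\kappa=g-1$. This contradicts the second assertion of Proposition~\ref{Pupper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tintro}]
The module $M_A$ has finite length, so it is the direct sum of its localizations at the maximal ideals of $R[x]$. Each localization is admissible, and the formation of Fitting ideals commutes with localization.

Suppose all $I_s(x-A)$ are principal and $B$ has the same Fitting ideals as $A$. By Lemma~\ref{Lsplit}(ii), $M_A$ and $M_B$ have isomorphic localizations. So $A$ and $B$ are similar.

Conversely, suppose $A$ is canonically determined. If we replace one localization of $M_A$ by an admissible module with the same Fitting ideals, then the rank over $R$ does not change, and we obtain $M_B$ for an $n\times n$ matrix $B$ with the same Fitting ideals as $A$. So every localization of $M_A$ is determined. By Theorem~\ref{Tlocal}, each ideal $I=I_s(x-A)$ is locally principal. It contains the characteristic polynomial of $A$, so it is locally free of rank one. Then $I/\pi I$ is free of rank one over $k[x]$. As $\pi$ is nilpotent, any lift of a generator of $I/\pi I$ generates $I$.
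\end{proof}

\section{A counterexample over a general Artinian local ring}\label{Scounter}

In this section, $k$ is any field, and $R$ is the quotient of $k[u,v,z_1,z_2,z_3,z_4]$ by all monomials of degree $3$, all products $z_iz_j$, and the relations
\[
\begin{aligned}
(uz_1,vz_1)&=(u^2,0),&\qquad(uz_2,vz_2)&=(0,u^2),\\
(uz_3,vz_3)&=(v^2,0),&(uz_4,vz_4)&=(0,v^2).
\end{aligned}
\]
This is a graded local ring $k\oplus R_1\oplus R_2$. Each quadratic relation eliminates a different monomial involving some $z_i$, so $u^2,uv,v^2$ is a basis of $R_2$ and $\dim_kR=1+6+3=10$. The map
\begin{equation}\label{Esurj}
R_1\to R_2\oplus R_2,\qquad z\mapsto(uz,vz)
\end{equation}
is surjective, since it also sends $u-z_1$ to $(0,uv)$ and $v-z_4$ to $(uv,0)$.

\begin{proof}[Proof of Theorem~\ref{Tcounter}]
Let
\[
A=\begin{pmatrix}0&u\\v&0\end{pmatrix}=ue_{12}+ve_{21}.
\]
Its Fitting ideals are $(x,u,v)$ and $(x^2-uv)$. The first is not principal, because its image under $x\mapsto0$ is the ideal $(u,v)=ku\oplus kv\oplus R_2$ of $R$, which needs two generators.

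Let $B\in\Mat_2(R)$ have the same Fitting ideals. Setting $x=0$, we see that the entries of $B$ lie in $(u,v)$. So $B=uP+vP'+C$ with $P,P'\in\Mat_2(k)$ and $C\in\Mat_2(R_2)$. The characteristic polynomial of $B$ is $x^2-uv$, so $\tr C=0$ and $B^2=uv$. Comparing coefficients of $u^2$, $v^2$ and $uv$ gives
\[
P^2=0,\qquad(P')^2=0,\qquad PP'+P'P=1.
\]
Take a nonzero $w_1\in\ker P$, and let $w_2=P'w_1$. Then $Pw_2=w_1$ and $P'w_2=0$. In the basis $w_1,w_2$ of $k^2$, we have $P=e_{12}$ and $P'=e_{21}$. So after conjugating, we may assume $B=A+C$.

The commutators $[e_{11},e_{12}]=e_{12}$, $[e_{22},e_{21}]=e_{21}$ and $[e_{21},e_{12}]=e_{22}-e_{11}$ span the matrices of trace zero. Hence $C=[Y',e_{12}]+[Y'',e_{21}]$ for some $Y',Y''\in\Mat_2(R_2)$. Since (\ref{Esurj}) is surjective, there is $Y\in\Mat_2(R_1)$ with $uY=Y'$ and $vY=Y''$. All products of degree $3$ vanish in $R$, so
\[
(1+Y)A(1+Y)^{-1}=A+[Y,A]=A+[Y',e_{12}]+[Y'',e_{21}]=B.
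\]
Thus $A$ is canonically determined.
\end{proof}

\end{document}
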